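\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=cyan,linkcolor=purple]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zero}{\hat{0}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\boo}{\mathscr{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ax}[1]{\textup{(\textbf{#1})}}
\DeclareMathOperator{\at}{A}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lub}{sup}

\title{Reconstructing a matroid scheme from its flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simple matroid is determined by its lattice of flats, and the lattices that
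occur are the geometric ones. Bibby extended this correspondence to matroid
schemes and geometric posets, which record how the members of an abelian
arrangement intersect. We give a short proof of Bibby's theorem directly from the
axioms. We first identify every element of a matroid prescheme with the pair
formed by its set of atoms and its closure, and we determine which pairs occur.
Uniqueness of the simple matroid scheme is a special case of this description,
which also translates the global axioms into one another. The classical theorem
for matroids is not used.
\end{abstract}

\maketitle

\section{Introduction}

The intersections in a central hyperplane arrangement can be recorded by a simple
matroid or by a geometric lattice, and by Birkhoff's theorem \cite{birkhoff} the
two carry the same information. In a toric or elliptic arrangement, an
intersection may be disconnected, and the components no longer form a lattice. To
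handle this, Bibby \cite{bibby} introduced \textit{matroid schemes}
(Definition~\ref{def:scheme}) and proved that the simple ones are equivalent to
\textit{geometric posets} (Definition~\ref{def:geom}). Likewise, simple matroid
preschemes are equivalent to locally geometric posets.

In this note, we give a simpler proof of both equivalences
(Theorem~\ref{thm:main}, which is \cite[Thm.~11.6]{bibby}). For every matroid
prescheme, simple or not, we show that:
\begin{itemize}
\item each element has a least flat above it, its closure
(Lemma~\ref{lem:closure});
\item an element amounts to a set of atoms together with a minimal flat above
that set (Theorem~\ref{thm:pairs});
\item the flats form a locally geometric poset, which is geometric exactly when
the prescheme is a scheme (Propositions~\ref{prop:local} and~\ref{prop:global}).
\end{itemize}
The second statement leaves only one candidate for a simple prescheme with given
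flats, and it remains to check that this candidate is a prescheme
(Proposition~\ref{prop:exist}).

The proof in \cite{bibby} rests on several properties of closure (Lemmas 5.1
and 5.8 and Propositions 5.4 and 5.7 there) and on both directions of Birkhoff's
theorem, applied to local matroids. Uniqueness is a further argument, in which an
isomorphism between the flats of two simple schemes is extended to the schemes and
checked for order, invertibility, and rank. Here Lemma~\ref{lem:closure} and
Theorem~\ref{thm:pairs} replace both the closure properties and the extension
argument. The global axioms are compared in one proposition and play no part in
existence or uniqueness. No outside result is needed, so we also obtain proofs of
Birkhoff's theorem and of Ardila's analogue for semimatroids
\cite[\S6]{ardila} (Remark~\ref{rmk:classical}). Ardila derived that analogue from
pointed matroids and a theorem of Wachs and Walker \cite{WW}, and Delucchi and
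Riedel \cite[Thm.~E]{DR} extended it to infinite ground sets.

Several ingredients come from earlier work. The prescheme of pairs in
Proposition~\ref{prop:exist} is Bibby's construction, also used in \cite{BR}, and
our verification of it stays close to the original. Pairs of the same kind form
the multinerve of \cite{CGG}. The rank computation in Lemma~\ref{lem:closure}
appears in \cite[(CR1$'$)]{ardila} and \cite[Lemma~5.1]{bibby}, and describing a
closure operator by its closed elements is standard (see \cite{ore}). Finally,
Bibby's uniqueness argument already locates an element of a simple scheme by its
atoms and a flat above it. Our contribution is to establish this description at
the outset, for all preschemes and with its exact image, and to derive the theorem
from it.

\section{Poset terminology and notation}

All posets are finite, and products are ordered coordinatewise. We write
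$\boo(E)$ for the lattice of subsets of a set $E$. For a subset $T$ of a poset
$P$, the set of minimal upper bounds of $T$ is denoted by $\bigvee T$, or by
$\bigvee_P T$ when the poset must be named. We put $x\vee y=\bigvee\{x,y\}$, and
$x\wedge y$ is the set of maximal lower bounds of $x$ and $y$.

Let $P_{\leq m}=\{x\in P : x\leq m\}$. If $T\subseteq P_{\leq m}$ has a least
upper bound in $P_{\leq m}$, we call it $\lub_m T$. It is then the only element of
$\bigvee T$ in $P_{\leq m}$.

A \textbf{ranked} poset $P$ has, by our convention, a minimum $\zero$ and a
function $\rk\colon P\to\Z_{\geq0}$ that vanishes at $\zero$ and increases by one
along each cover relation. The order determines this function. The elements of
rank one are the \textbf{atoms}. We write $\at(P)$ for the set of all atoms and
$\at(x)$ for the set of atoms $a\leq x$.

A ranked poset $S$ is \textbf{simplicial} if each $S_{\leq m}$ is a Boolean
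lattice, that is, if $x\mapsto\at(x)$ is an isomorphism
$S_{\leq m}\to\boo(\at(m))$. In a simplicial poset we write $|x|=|\at(x)|$.

A \textbf{geometric lattice} is a ranked lattice that is \textbf{atomic} (every
element is a join of atoms) and \textbf{semimodular}
($\rk(p)+\rk(q)\geq\rk(p\vee q)+\rk(p\wedge q)$ for all $p,q$).

\begin{lemma}\label{lem:atoms}
In a geometric lattice, the join of a set $B$ of atoms has rank at most $|B|$.
Equality holds if no proper subset of $B$ has the same join.
\end{lemma}
\begin{proof}
Form the join one atom at a time. By semimodularity each step raises the rank by
at most one, and an atom that does not raise the rank can be omitted.
\end{proof}

\section{Matroid schemes}

We recall the definitions of \cite{bibby}, using one abbreviation. In any poset,
call $a$ \textbf{transverse} to $x$ if $a\not\leq x$ and $a\vee x\neq\emptyset$.

\begin{definition}[{\cite[Def.~4.1]{bibby}}]\label{def:scheme}
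Let $S$ be a simplicial poset and $\rho\colon S\to\Z_{\geq0}$ a function. We call
$\M=(S,\rho)$ a \textbf{matroid prescheme} if, for all $x,y\in S$:
\begin{enumerate}
\item[\ax{M1}] $\rho(x)\leq|x|$;
\item[\ax{M2}] $\rho(x)\leq\rho(y)$ whenever $x\leq y$;
\item[\ax{M3}] $\rho(u)+\rho(x\wedge y)\leq\rho(x)+\rho(y)$ for each
$u\in x\vee y$;
\item[\ax{M4}] $x\vee y\neq\emptyset$ whenever some $\ell\in x\wedge y$ has
$\rho(\ell)=\rho(x)$.
\end{enumerate}
We call it a \textbf{matroid scheme} if moreover:
\begin{enumerate}
\item[\ax{M5}] whenever $\rho(x)<\rho(y)$, some $a\in\at(y)$ is transverse to $x$.
\end{enumerate}
An \textbf{isomorphism} of preschemes is a poset isomorphism that preserves
$\rho$.
\end{definition}

In \ax{M3}, the set $x\wedge y$ has a single element, the meet of $x$ and $y$ in
the lattice $S_{\leq u}$.

\section{Closure and flats}

In this section we recover a matroid prescheme from its flats and the closures of
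its atoms. It is quickest to define flats first. Throughout, $\M=(S,\rho)$ is a
matroid prescheme, and for $x\in S$ the symbol $\at(x)$ always refers to atoms
of~$S$.

\begin{definition}\label{def:flat}
An element $p\in S$ is a \textbf{flat} if $\rho(y)>\rho(p)$ for all $y>p$. The
flats form a subposet $F=F(\M)$ of $S$. We call $\M$ \textbf{simple} if each
$a\in\at(S)$ is a flat with $\rho(a)=1$.
\end{definition}

\begin{lemma}\label{lem:closure}
For each $x\in S$ there is a flat $\cl(x)$ such that $\rho(\cl(x))=\rho(x)$ and
\begin{equation}\label{eq:adj}
x\leq p\iff\cl(x)\leq p\qquad\text{for all }p\in F.
\end{equation}
\end{lemma}
\begin{proof}
Let $c$ be any maximal element of $\{y\geq x : \rho(y)=\rho(x)\}$. By \ax{M2} it
is a flat. Given a flat $p\geq x$, choose $\ell\in c\wedge p$ with $\ell\geq x$.
Then $\rho(\ell)=\rho(c)$ by \ax{M2}, so \ax{M4} provides $u\in c\vee p$, and
\ax{M3} gives $\rho(u)\leq\rho(p)$. As $p$ is a flat, $u=p$. Hence $c\leq p$, and
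we may take $\cl(x)=c$.
\end{proof}

We call $\cl(x)$ the \textbf{closure} of $x$. It is the least flat above $x$, so
$\cl$ preserves order and its fixed points are the flats. The proof also shows that
$c$ is unique, so our closure and flats are those of
\cite[Defs.~5.2 and~5.5]{bibby}. For $I\subseteq\at(S)$, put
$\cl[I]=\{\cl(a) : a\in I\}$.

\begin{theorem}\label{thm:pairs}
The map $x\mapsto(\at(x),\cl(x))$ is a poset isomorphism from $S$ onto
\[
\Bigl\{(I,p)\in\boo(\at(S))\times F \;:\; p\in\textstyle\bigvee_F\cl[I]\Bigr\}.
\]
\end{theorem}
\begin{proof}
Let $m$ be a flat and $x\leq m$. For a flat $q\leq m$, \eqref{eq:adj} and the fact
that $S_{\leq m}$ is Boolean give
\[
\cl(x)\leq q\iff x\leq q\iff\at(x)\subseteq\at(q)
\iff\cl(a)\leq q\text{ for all }a\in\at(x).
\]
In other words,
\begin{equation}\label{eq:join}
\cl(x)=\lub_m\cl[\at(x)]\qquad\text{in }F.
\end{equation}
Taking $m=\cl(x)$ shows that the map lands in the stated set. If $(I,p)$ is in
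that set, then $I\subseteq\at(p)$, so $I=\at(x)$ for some $x\leq p$, and
$\cl(x)=p$ by \eqref{eq:join}. Thus the map is onto, and it clearly preserves
order. Finally, if $\at(x)\subseteq\at(y)$ and $\cl(x)\leq\cl(y)$, then $x$ and $y$
lie in the Boolean lattice $S_{\leq\cl(y)}$, so $x\leq y$. Hence the map is
injective and its inverse preserves order.
\end{proof}

\begin{example}
The first matroid scheme of \cite[Ex.~4.4]{bibby} has six flats: $\zero$, three
atoms $a,b,c$, a flat $u$ above all three atoms, and a flat $v$ above $b$ and $c$
only. Its elements other than $\zero$ and the atoms correspond to
\[
(ab,u),\quad(ac,u),\quad(bc,u),\quad(bc,v),\quad(abc,u).
\]
So neither coordinate alone determines an element.
\end{example}

\section{Geometric posets}

We now compare the axioms on $S$ with those on $F$, first locally and then
globally, and finish by building a prescheme with prescribed flats.

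\begin{definition}[{\cite[Def.~11.1]{bibby}; see also \cite{BD}}]\label{def:geom}
A ranked poset $P$ is \textbf{locally geometric} if:
\begin{enumerate}
\item[\ax{G1}] $P_{\leq m}$ is a geometric lattice for each $m\in P$.
\end{enumerate}
It is \textbf{geometric} if moreover:
\begin{enumerate}
\item[\ax{G2}] whenever $p\in P$, $B\subseteq\at(P)$, and $q\in\bigvee B$ satisfy
$\rk(p)<\rk(q)=|B|$, some $b\in B$ is transverse to $p$.
\end{enumerate}
\end{definition}

In \cite{bibby}, \ax{G1} is imposed only for maximal $m$. This is equivalent,
since a lower interval of a geometric lattice is a geometric lattice.

\begin{proposition}\label{prop:local}
The poset of flats $F$ of a matroid prescheme $(S,\rho)$ is locally geometric with
rank function $\rho$, and each atom of $F$ is the closure of an atom of $S$.
\end{proposition}
\begin{proof}
The minimum of $F$ is $\cl(\zero)$, where $\rho$ vanishes. Suppose that $q$ covers
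$p$ in $F$. Choose $a\in\at(q)\setminus\at(p)$, and let $x$ be the join of $p$ and
$a$ in $S_{\leq q}$. Then $p<\cl(x)\leq q$, so $\cl(x)=q$, and
$\rho(p)<\rho(q)=\rho(x)\leq\rho(p)+1$ by \ax{M3} and \ax{M1}. Thus $F$ is ranked
by $\rho$.

Now let $p,q\leq m$ be any three flats, and let $u$ and $\ell$ be the join and
meet of $p$ and $q$ in $S_{\leq m}$. By \eqref{eq:adj}, their join and meet in
$F_{\leq m}$ are $\cl(u)$ and $\cl(\ell)$. So $F_{\leq m}$ is a lattice, and it is
semimodular by \ax{M3}, as closure preserves $\rho$. By \eqref{eq:join}, $p$ is
the join in $F_{\leq m}$ of the flats $\cl(a)$ with $a\in\at(p)$, which have rank
at most one. Hence $F_{\leq m}$ is atomic, and if $p$ is an atom of $F$, then it
equals one of these flats.
\end{proof}

\begin{proposition}\label{prop:global}
A matroid prescheme $(S,\rho)$ satisfies \ax{M5} if and only if its poset of flats
$F$ satisfies \ax{G2}.
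\end{proposition}
\begin{proof}
Let $a\in\at(S)$ and $p\in F$. The elements $a$ and $\cl(a)$ lie below the same
flats, and any upper bound in $S$ lies below a flat. Therefore
\begin{equation}\label{eq:trans}
a\text{ is transverse to }p\text{ in }S
\iff\cl(a)\text{ is transverse to }p\text{ in }F.
\end{equation}

Assume \ax{M5}, and take $p,B,q$ as in \ax{G2}. By Proposition~\ref{prop:local},
$B=\cl[I]$ for some $I\subseteq\at(S)$. Theorem~\ref{thm:pairs} gives $y\in S$
with $\at(y)=I$ and $\cl(y)=q$. Since $\rho(p)<\rho(y)$, some $a\in I$ is
transverse to $p$, and by \eqref{eq:trans} so is $\cl(a)\in B$.

Assume \ax{G2}, let $\rho(x)<\rho(y)$, and put $p=\cl(x)$ and $q=\cl(y)$. By
\eqref{eq:join} we can choose a minimal $B\subseteq\cl[\at(y)]$ with $\lub_qB=q$
in $F$. By minimality $B$ omits $\cl(\zero)$, so it consists of atoms of $F$, and
$|B|=\rho(q)>\rho(p)$ by Lemma~\ref{lem:atoms}. Now \ax{G2} and \eqref{eq:trans}
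give $a\in\at(y)$ transverse to $p$. Since $x\leq p$, it is also transverse
to~$x$.
\end{proof}

For a locally geometric poset $P$, define $\M(P)=(S(P),\rho)$ as in \cite{bibby}
by
\[
S(P)=\Bigl\{(I,p)\in\boo(\at(P))\times P \;:\; p\in\textstyle\bigvee I\Bigr\},
\qquad\rho(I,p)=\rk(p).
\]

\begin{proposition}\label{prop:exist}
If $P$ is locally geometric, then $\M(P)$ is a simple matroid prescheme and
$F(\M(P))\cong P$.
\end{proposition}
\begin{proof}
The elements below $(I,p)$ are the pairs $(J,\lub_pJ)$ with $J\subseteq I$, and
they form a copy of $\boo(I)$. So $S(P)$ is simplicial, with minimum
$(\emptyset,\zero)$ and $|(I,p)|=|I|$. Lemma~\ref{lem:atoms} gives \ax{M1}, and
\ax{M2} is clear. By atomicity, $p^*=(\at(p),p)$ belongs to $S(P)$ for every
$p\in P$.

Let $x=(I,p)$ and $y=(J,q)$, and let $(L,r)\in x\wedge y$, so that $r\leq p,q$. An
element of $x\vee y$ has the form $(I\cup J,m)$, and $m=\lub_m(I\cup J)$ is the
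join of $p$ and $q$ in $P_{\leq m}$. Semimodularity gives
$\rk(m)+\rk(r)\leq\rk(p)+\rk(q)$, which is \ax{M3}. If $\rk(r)=\rk(p)$, then
$p=r\leq q$, so $q^*$ is an upper bound of $x$ and $y$. This proves \ax{M4}.

Each $(I,p)$ lies below $p^*$ and has the same value of $\rho$, while anything
strictly above $p^*$ has a larger second coordinate. So the flats are the elements
$p^*$, and $p\mapsto p^*$ is an isomorphism $P\to F(\M(P))$. The atoms of $S(P)$
are the flats $a^*$ with $a\in\at(P)$, and $\rho(a^*)=1$, so $\M(P)$ is simple.
\end{proof}

\begin{theorem}[{\cite[Thm.~11.6]{bibby}}]\label{thm:main}
Up to isomorphism, the posets of flats of matroid preschemes are exactly the
locally geometric posets, and those of matroid schemes are exactly the geometric
posets. Every locally geometric (respectively, geometric) poset arises from
exactly one isomorphism class of simple matroid preschemes (respectively,
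schemes).
\end{theorem}
\begin{proof}
Propositions~\ref{prop:local} and~\ref{prop:exist} give the characterization for
preschemes and the existence of a simple one. If $\M=(S,\rho)$ is simple with
poset of flats $F$, then $\cl[I]=I$ for all $I\subseteq\at(S)$, and
Proposition~\ref{prop:local} gives $\at(S)=\at(F)$ and $\rho(x)=\rk_F(\cl(x))$.
Theorem~\ref{thm:pairs} then reads $\M\cong\M(F)$, which proves uniqueness. The
statements for schemes follow by Proposition~\ref{prop:global}.
\end{proof}

\begin{remark}\label{rmk:classical}
Matroids are the matroid schemes in which $S$ has a maximum. This happens exactly
when $F$ has a maximum, so Theorem~\ref{thm:main} contains Birkhoff's theorem.

Semimatroids are the matroid schemes in which $S$ is a simplicial complex, that
is, in which $x\mapsto\at(x)$ is injective. By Theorem~\ref{thm:pairs}, this means
that every set of atoms of $F$ has at most one minimal upper bound. That holds
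when $F$ is a meet-semilattice. Conversely, when it holds, the minimal upper bound
of the atoms of $F$ below both $p$ and $q$ is the meet of $p$ and $q$. So
Theorem~\ref{thm:main} also contains Ardila's correspondence between simple
semimatroids and geometric semilattices, with the latter defined by \ax{G1} and
\ax{G2} as in \cite[Thm.~2.1]{WW}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ardila}
F.~Ardila, \emph{Semimatroids and their Tutte polynomials},
Rev. Colombiana Mat. \textbf{41} (2007), 39--66. arXiv:math/0409003.

\bibitem{bibby}
C.~Bibby, \emph{Matroid schemes and geometric posets}, arXiv:2203.15094.

\bibitem{BD}
C.~Bibby and E.~Delucchi, \emph{Supersolvable posets and fiber-type abelian
arrangements}, Selecta Math. (N.S.) \textbf{30} (2024), no.~5. arXiv:2202.11996.

\bibitem{BR}
C.~Bibby and P.~Ramsey, \emph{The Orlik--Solomon algebra of a locally geometric
poset and cohomology of complex abelian arrangements}, arXiv:2608.23384.

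\bibitem{birkhoff}
G.~Birkhoff, \emph{Abstract linear dependence and lattices},
Amer. J. Math. \textbf{57} (1935), 800--804.

\bibitem{CGG}
\'E.~Colin de Verdi\`ere, G.~Ginot, and X.~Goaoc, \emph{Helly numbers of acyclic
families}, Adv. Math. \textbf{253} (2014), 163--193. arXiv:1101.6006.

\bibitem{DR}
E.~Delucchi and S.~Riedel, \emph{Group actions on semimatroids},
Adv. in Appl. Math. \textbf{95} (2018), 199--270. arXiv:1507.06862.

\bibitem{ore}
O.~Ore, \emph{Galois connexions},
Trans. Amer. Math. Soc. \textbf{55} (1944), 493--513.

\bibitem{WW}
M.~L.~Wachs and J.~W.~Walker, \emph{On geometric semilattices},
Order \textbf{2} (1986), 367--385.

\end{thebibliography}

\end{document}
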